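\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,esint,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\Sp}{\mathbb S^{n-1}}
\newcommand{\gH}{g_{\HH}}
\newcommand{\mE}{\mathcal E}
\newcommand{\mL}{\mathcal L}
\newcommand{\mM}{\mathcal M}
\newcommand{\mR}{\mathcal R}
\newcommand{\mH}{\mathcal H}
\newcommand{\m}{\mathfrak m}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ric}{Ric}

\begin{document}
\title[Mass and depth of asymptotically hyperbolic ends]
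{A sharp positive mass theorem for incomplete asymptotically hyperbolic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The depth of an asymptotically hyperbolic end is the renormalised distance from infinity to the points where the metric is incomplete or has scalar curvature below $-n(n-1)$. We show that the energy of the end is at least the mass of the Schwarzschild--anti-de Sitter manifold of the same depth. In particular, it is non-negative once the end is as deep as hyperbolic space punctured at its centre. This holds in all dimensions $n\ge3$ without a spin condition. We also prove a shielding theorem with an exponentially small threshold, and show that on a complete manifold with arbitrary ends the energy-momentum vector is timelike unless the manifold is hyperbolic space.
\end{abstract}
\maketitle

\section{Introduction}

The mass of an isolated gravitating system is read off at infinity, and the positive mass theorem says that a local energy condition controls its sign. For asymptotically flat manifolds this is due to Schoen and Yau \cite{SY1,SY2} and to Witten \cite{W}. Brendle and Wang \cite{BW1} recently gave a proof in every dimension without a spin condition.

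An asymptotically hyperbolic end carries an energy-momentum vector $(E,P)$, introduced by Wang \cite{XW} and by Chru\'sciel and Herzlich \cite{CH}. They proved $E\ge|P|$ for spin manifolds with $R_g\ge-n(n-1)$. The spin condition was removed through the work of Andersson, Cai and Galloway \cite{ACG}, Chru\'sciel and Delay \cite{CD}, Sakovich \cite{S}, and Hirsch, Khuri, Lesourd and Zhang \cite{HKLZ}. Huang, Jang and Martin \cite{HJM} treated the case of equality.

The shielding method of \cite{LUY,LLU,CZ} allows the other ends of the manifold to be arbitrary. In the hyperbolic setting it was developed by Chai and Wan \cite{CW} for spin manifolds. Tsang \cite[Theorem 1.6]{T} then proved, without spin, that $E\ge|P|$ for every asymptotically hyperbolic end of a complete manifold of dimension $n\ge4$ with $R_g\ge-n(n-1)$. Shi, Sun and Wang \cite{SSW} extended this to certain singular spaces. By \cite[Corollary 1.1]{T}, an end with $E<|P|$ must meet a failure of the hypotheses within some distance, which depends on $(E,P)$ and on a weighted H\"older norm of the metric.

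It is natural to ask how much completeness the positive mass theorem really needs. We answer this question for the energy. Let $(M^n,g)$ be a possibly incomplete manifold with an asymptotically hyperbolic end $\mE$, and let $(r,\theta)$ be hyperbolic polar coordinates on $\mE$. Put
\[
d(x)=\sup\{t>0:\ \overline{B}_t(x)\text{ is compact and }R_g\ge-n(n-1)\text{ on it}\},
\]
with $\sup\varnothing=0$. The \emph{depth function} and the \emph{depth} of $\mE$ are
\[
\phi(\theta)=\lim_{r\to\infty}\big(d(r,\theta)-r\big),\qquad L=\inf_{\Sp}\phi .
\]
Thus $L=\infty$ means that $M$ is complete with $R_g\ge-n(n-1)$, while $\HH^n$ punctured at its centre has $L=0$. For $m<0$, the Schwarzschild--anti-de Sitter metric
\[
g_m=\frac{d\rho^2}{1+\rho^2-2m\rho^{2-n}}+\rho^2g_{\Sp},\qquad \rho=\sinh r>0,
\]
has scalar curvature $-n(n-1)$, energy $m$ and constant depth function
\[
\mL(m)=\int_0^\infty\Big(\frac1{\sqrt{1+\rho^2-2m\rho^{2-n}}}-\frac1{\sqrt{1+\rho^2}}\Big)\,d\rho .
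\]
The function $\mL$ is an increasing bijection of $(-\infty,0)$ onto itself. We write $\mM$ for its inverse. For example, $\mM(L)=-\frac18(e^{-2L}-1)^2$ when $n=4$.

\begin{thm}[Sharp mass--depth inequality, cf. \cite{T} Theorem 1.6]\label{main}
Let $(M^n,g)$, $n\ge3$, have an asymptotically hyperbolic end of energy $E$ and depth $L>-\infty$.
\begin{enumerate}
\item If $L\ge0$, then $E\ge0$.
\item If $L<0$, then
\[
E\ \ge\ \mM(L)\fint_{\Sp}e^{-n(\phi-L)}\ \ge\ \mM(L).
\]
\end{enumerate}
\end{thm}

Both inequalities in (2) are equalities for $g_m$. Hence the bound is optimal at every negative depth, and the threshold $0$ in (1) cannot be lowered. The threshold is universal, and no largeness of the scalar curvature is assumed anywhere. Applying the theorem in all charts at infinity gives information on the momentum.

\begin{cor}\label{cov}
In the setting of Theorem \ref{main}, the vector
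\[
(E,P)+2^{1-n}\fint_{\Sp}(1,\theta)\,e^{-n\phi(\theta)}\,d\theta
\]
is future-directed causal or zero, and the constant $2^{1-n}$ is optimal. If $L\ge0$, then $E\ge|P|\tanh L$.
\end{cor}

The case $L=\infty$, $n\ge4$ is \cite[Theorem 1.6]{T}. The same proof also improves the shielding theorem of \cite{T}, whose threshold is the larger number $4/(D_0D_1)$. For spin manifolds, compare the exponential bounds in \cite{CW}.

\begin{thm}[Shielding theorem, cf. \cite{T} Theorem 1.1]\label{shield}
Let $(M^n,g)$, $n\ge3$, have an asymptotically hyperbolic end $\mE$. Let $U_0,U_1,U_2$ be open neighbourhoods of $\mE$ with $\overline{U_2}\subset U_1$, $\overline{U_1}\subset U_0$ and $\overline{U_0\setminus\mE}$ compact. Assume that $D_0=\dist(\p U_0,U_1)$ and $D_1=\dist(U_2,\p U_1)$ are finite, and that
\begin{enumerate}
\item $R_g\ge-n(n-1)$ on $U_0$,
\item $R_g+n(n-1)>\dfrac{4(n-1)}{D_1(e^{nD_0}-1)}$ on $\overline{U_1}\setminus U_2$.
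\end{enumerate}
Then $E\ge|P|$.
\end{thm}

For complete manifolds we obtain the full rigidity statement. It proves \cite[Conjecture 1.3]{CW} for the ends of Definition \ref{AH}. With arbitrary ends it was known for spin manifolds \cite{CW}, and under the extra assumption $\Ric+(n-1)g\in L^2(M)$ \cite{SSW}.

\begin{thm}\label{rigid}
Let $(M^n,g)$, $n\ge3$, be complete with $R_g\ge-n(n-1)$. Then every asymptotically hyperbolic end has $E>|P|$, unless $(M,g)$ is isometric to $\HH^n$.
\end{thm}

\begin{cor}[Inextendibility, cf. \cite{T} Corollary 1.1]\label{inext}
An asymptotically hyperbolic end with $E<0$ has depth $L\le\mL(E)<0$. One with $E=0$ has depth $L\le0$, unless $(M,g)$ is isometric to $\HH^n$.
\end{cor}

\begin{rem}
Two questions are left open. We do not classify the cases of equality in Theorem \ref{main} when $L\le0$. We also do not know whether a finite depth $L\ge0$ already forces $E\ge|P|$.
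\end{rem}

\begin{rem}
Theorem \ref{main} resembles the comparison theorems for bands in \cite{CZ2,Ra}. There, a comparison with a warped product over a sphere requires a contracting map to the model. No such map is available here.
\end{rem}

The main new ingredient is a Jang equation whose prescribed mean curvature depends on the slope of the graph as well as on $d$. The dependence is chosen so that nothing is lost on $g_m$. Several other ingredients are borrowed. Shielding by a pure trace tensor $k$ is used in \cite{T} (cf. \cite{CLZ}). Keeping the capillary term in the Jang equation and shielding inside the graph is an idea of Brendle and Wang \cite{BW2}. The Dirichlet boundary term follows Liu and Yau \cite{LY}. Absorbing a divergence by a conformal change goes back to \cite{SY2} (see also \cite{Mc}).

Section \ref{prelim} fixes notation and states the results we quote. Section \ref{data} builds asymptotically flat initial data of negative energy from boundary data. Section \ref{jang} treats the Jang equation. Theorem \ref{main}, Corollary \ref{cov} and Theorem \ref{shield} are proved in Section \ref{depth}, and Theorem \ref{rigid} and Corollary \ref{inext} in Section \ref{complete}. Appendix \ref{app} proves a density theorem.

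\section{Preliminaries}\label{prelim}

Throughout, $(M^n,g)$ is smooth, connected and without boundary, and $n\ge3$. A manifold with boundary is covered by deleting the boundary. We write $a_n=\frac{4(n-1)}{n-2}$ and $\omega_{n-1}=|\Sp|$. Mean curvature is taken with respect to the outward normal $\nu$, so that the unit sphere has $H=n-1$.

\begin{defn}\label{AH}
Let $\gH=dr^2+\sinh^2r\,g_{\Sp}$, and let $C^{k,\alpha}_\delta$ consist of the tensors whose $C^{k,\alpha}$ norm on unit balls is $O(e^{-\delta r})$. An \emph{asymptotically hyperbolic end} is a closed set $\mE\subset M$, identified with $\{r\ge r_0\}\subset\HH^n$, such that $\mathsf e=g-\gH\in C^{2,\alpha}_\delta$ for some $\alpha\in(0,1)$ and $\delta>\frac n2$, and $e^r(R_g+n(n-1))\in L^1(\mE)$.
\end{defn}

We may assume $\delta<n$. For $V$ in the span of $\cosh r$ and the functions $\theta_i\sinh r$, put
\[
\m_g(V)=\frac1{2(n-1)\omega_{n-1}}\lim_{r\to\infty}\int_{S_r}\big(V(\dv\mathsf e-d\tr\mathsf e)+\tr\mathsf e\,dV-\mathsf e(\nabla V,\cdot)\big)(\p_r),
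\]
where $S_r$ is the coordinate sphere and all operations refer to $\gH$. Then $E=\m_g(\cosh r)$ and $P_i=\m_g(\theta_i\sinh r)$. The divergence of the one-form in this integral is $V(R_g+n(n-1))$, up to $O(e^r)$ times terms quadratic in $\mathsf e$ and its first two derivatives \cite{CH}.

Let $\tilde g=(1+w)^{4/(n-2)}g$ with $w>-1$. If $w\in C^{2,\alpha}_\delta$ and $\tilde g$ is asymptotically hyperbolic, the definition gives
\begin{equation}\label{confmass}
\m_{\tilde g}(V)-\m_g(V)=\frac2{(n-2)\omega_{n-1}}\lim_{r\to\infty}\int_{S_r}(w\,\p_rV-V\p_rw).
\end{equation}
If $a_n(\Delta_g-n)w=F(1+w)$, then
\begin{multline}\label{confR}
(1+w)^{\frac{n+2}{n-2}}\big(R_{\tilde g}+n(n-1)\big)=\big(R_g+n(n-1)-F\big)(1+w)\\
+n(n-1)\Big((1+w)^{\frac{n+2}{n-2}}-1-\tfrac{n+2}{n-2}w\Big).
\end{multline}
The last term is non-negative by convexity, and it is $O(w^2)$.

The function $d$ is $1$-Lipschitz or identically $\infty$. Since $|\p_r|_g=1+O(e^{-\delta r})$, the limit $\phi(\theta)$ exists in $[-\infty,\infty]$, and
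\begin{equation}\label{unif}
d(r,\theta)\ge r+\phi(\theta)-Ce^{-\delta r}.
\end{equation}

For $m<0$ write $g_m=dt^2+\rho(t)^2g_{\Sp}$ with $\rho(0)=0$, and let $h=(n-1)\rho'/\rho$. Then
\begin{equation}\label{model}
\rho'^2=1+\rho^2+2|m|\rho^{2-n},\qquad h'=-(n-1)\big(\rho^{-2}+n|m|\rho^{-n}\big),
\end{equation}
and $\rho(t)\sim\frac12e^{t-\mL(m)}$ as $t\to\infty$. The function $X=|m|^{-1/n}\rho$ solves $X'^2=|m|^{-2/n}+X^2+2X^{2-n}$. As $m\to-\infty$ it decreases to $2^{1/n}\sinh^{2/n}(nt/2)$, and monotone convergence in the integral for $t$ gives
\begin{equation}\label{limit}
|m|e^{n\mL(m)}\nearrow2^{1-n},\qquad h(t)\to(n-1)\coth\tfrac{nt}2 .
\end{equation}

For an initial data set $(g,k)$ let $2\mu=R_g+(\tr k)^2-|k|^2$ and $J=\dv k-d\tr k$. We need only the following case of the spacetime positive energy theorem. It is due to Schoen and Yau \cite{SY2} for $n=3$ and to Eichmair \cite{E} for $n\le7$. For $n\ge4$ it is contained in \cite[Theorem 1.1]{BW2}; see also \cite[Theorem 1.2]{HKLZ} and \cite[Theorem 1.3]{T}.

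\begin{thm}\label{PET}
Let $(g,k)$ be smooth initial data with $\mu>|J|$ on a manifold without boundary which, outside a compact set, is the exterior of a ball in $\R^n$. Suppose that $k$ has compact support, and that $g_{ij}=(1+A|x|^{2-n})\delta_{ij}+O(|x|^{3/2-n})$ and $R_g=O(|x|^{-n-1})$, with the corresponding bounds on all derivatives. Then $A\ge0$.
\end{thm}

We also use a version of the density theorem of \cite[Appendix B]{DGS} that involves only the end. It is proved in Appendix \ref{app}.

\begin{thm}[Density theorem]\label{density}
Suppose that $R_g\ge-n(n-1)$ near infinity in $\mE$, and let $\delta'\in(\frac n2,\delta)$. For every large $r_1$ there are metrics $g_j$, equal to $g$ outside $\{r>r_1\}$, such that
\begin{enumerate}
\item $g_j-g\to0$ in $C^{2,\alpha}_{\delta'}$ and $E(g_j)\to E(g)$,
\item $R_{g_j}\ge-n(n-1)$ on $\{r\ge r_1+1\}$,
\item near infinity, $g_j=(1+w_j)^{4/(n-2)}\gH$ with $|w_j|+|dw_j|\le C_je^{-nr}$.
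\end{enumerate}
\end{thm}

\section{Construction of initial data sets with negative energy}\label{data}

For a metric $\gamma$ and a one-form $Y$, put
\[
\mR(\gamma,Y)=R_\gamma+2\dv_\gamma Y-\tfrac{n-2}{n-1}|Y|_\gamma^2 .
\]
In this section and the next, $N$ is a compact connected $n$-manifold with $\p N=\Sp$. Integrals over $\Sp$ use the round measure.

\begin{prop}\label{ql}
Let $\gamma$ be a metric on $N$ inducing $\ell^2g_{\Sp}$ on $\p N$, where $\ell$ is a positive function. Let $Y$ be a smooth one-form, and let $\eta\ge0$ be a smooth function vanishing near $\p N$, such that
\begin{equation}\label{spec}
\mR(\gamma,Y)+\tfrac12\eta^2-2|d\eta|-\eta|Y|>0\quad\text{on }N.
\end{equation}
If $\beta$ is continuous, $|\beta|\le1$ and $\ell\,(H_\gamma-Y(\nu))\ge n-1+\beta$ on $\p N$, then
\[
\int_{\Sp}\beta<\int_{\Sp}\beta^2 .
\]
\end{prop}

\begin{proof}
Suppose that $\int\beta\ge\int\beta^2$. The change $(\gamma,Y)\mapsto(e^{2\omega}\gamma,Y+(n-1)d\omega)$ multiplies $\mR$ by $e^{-2\omega}$ and preserves $\ell\,(H_\gamma-Y(\nu))$. Taking $\omega$ supported in a collar where $\eta=0$, we may assume that $\ell=1$ and $H_\gamma=n-1$. Then $-Y(\nu)\ge\beta$.

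Attach to $N$ the exterior $N'$ of the Euclidean unit ball, and extend $\eta$ by zero. Let $\dot H^1$ be the completion of $C^\infty_c(N\cup N')$ in the norm $\|u\|^2=\int|du|^2+\int_Nu^2$. For $u\in\R+\dot H^1$ define
\[
\mathcal B(u)=\int a_n|du|^2-\tfrac4{n-2}\eta|u||du|+\big(R+\tfrac n{n-1}\eta^2-2|d\eta|\big)u^2 .
\]

\emph{Step 1: $\mathcal B(u)\ge\eps\|u\|^2$ for some $\eps>0$.} On $N$ put $Du=du+\frac{n-2}{2(n-1)}uY$. By the divergence theorem,
\[
\int_Na_n|du|^2+R_\gamma u^2=\int_Na_n|Du|^2+\mR u^2-2\int_{\Sp}Y(\nu)u^2 .
\]
Moreover,
\[
\tfrac4{n-2}\eta|u||du|\le\tfrac{a_n}2|Du|^2+\tfrac2{(n-1)(n-2)}\eta^2u^2+\tfrac2{n-1}\eta|Y|u^2 .
\]
Since $\frac n{n-1}-\frac2{(n-1)(n-2)}\ge\frac12$ and $\frac2{n-1}\le1$, \eqref{spec} gives $\eps'>0$ with
\[
\mathcal B(u)\ge\int_N\big(\tfrac{a_n}2|Du|^2+\eps'u^2\big)+a_n\int_{N'}|du|^2+2\int_{\Sp}\beta u^2 .
\]
Let $\bar u$ be the mean of $u$ over $\Sp$. Expansion in spherical harmonics gives $\int_{N'}|du|^2\ge(n-1)\int_{\Sp}(u-\bar u)^2$. Also $\beta u^2\ge(\beta-\beta^2)\bar u^2-2(u-\bar u)^2$. Hence the boundary term is at least $-2\int_{N'}|du|^2$. As $a_n>4$, Step 1 follows.

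\emph{Step 2: smoothing.} The mean curvatures on the two sides of $\Sp$ agree. By \cite[Proposition 3.1]{Mi}, the glued metric is a uniform limit of $C^2$ metrics that differ from it only in shrinking collars of $\Sp$, where their scalar curvatures are bounded below uniformly. We may take these metrics smooth. By the Sobolev inequality, the integral of $u^2$ over the collars is $o(1)\|u\|^2$. So Step 1 persists for one of these metrics, which we denote by $\gamma$ from now on. By Hardy's inequality there is a smooth function $\zeta>0$, a constant multiple of $|x|^{-n-1}$ near infinity, such that
\begin{equation}\label{coer}
\mathcal B(u)-\int\zeta u^2\ge\tfrac\eps4\|u\|^2\qquad\text{for all }u\in\R+\dot H^1 .
\end{equation}

\emph{Step 3: the initial data.} Let
\[
\mathcal Au=-a_n\Delta u-\tfrac4{n-2}\eta|du|+\big(R_\gamma+\tfrac n{n-1}\eta^2-2|d\eta|-\zeta\big)u .
\]
The map $w\mapsto\mathcal A(1+w)$ from $\dot H^1$ to its dual is Lipschitz. It is strongly monotone by \eqref{coer} and the inequality $\big||du|-|du'|\big|\le|d(u-u')|$. Hence $\mathcal Au=0$ has a solution $u\in1+\dot H^1$. Testing with $\min(u,0)$ and using \eqref{coer} shows that $u\ge0$. By elliptic regularity and the strong maximum principle, $u$ is $C^2$, positive, and smooth outside the support of $\eta$.

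Near infinity $-a_n\Delta u=\zeta u$, so $u=1+A|x|^{2-n}+O(|x|^{3/2-n})$ with all derivatives. Multiplying the equation by $u$ and integrating gives
\[
-a_n(n-2)\omega_{n-1}A=\mathcal B(u)-\int\zeta u^2>0 .
\]
Now put $\tilde g=u^{4/(n-2)}\gamma$, $\tilde\eta=u^{-2/(n-2)}\eta$ and $k=\frac{\tilde\eta}{n-1}\tilde g$. Then
\[
2(\mu-|J|)=R_{\tilde g}+\tfrac n{n-1}\tilde\eta^2-2|d\tilde\eta|_{\tilde g}\ge u^{-\frac{n+2}{n-2}}(\mathcal Au+\zeta u)>0 .
\]
A $C^2$-small change of $u$ on a compact set makes the data smooth and keeps this inequality. Since $A<0$, this contradicts Theorem \ref{PET}.
\end{proof}

\section{A Jang equation depending on the slope}\label{jang}

Fix $m<0$, and let $\rho$ and $h$ be as in \eqref{model}. For $t>0$ and $\xi\ge0$ put
\[
\Gamma(t,\xi)=\begin{cases}2n(n-1)|m|\,\rho(t)^{-n}\,(1-\xi),&\xi\le1,\\ 2|h'(t)|\,(1-\xi),&\xi\ge1.\end{cases}
\]

\begin{defn}
A positive locally Lipschitz function $\sigma$ is \emph{admissible} if $R_g+n(n-1)+\Gamma(\sigma,|d\sigma|)$ has a positive essential lower bound on each compact set.
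\end{defn}

For instance, $\sigma$ is admissible if $R_g\ge-n(n-1)$ and $|d\sigma|$ is locally bounded by constants less than $1$. The goal of this section is the following result.

\begin{prop}\label{key}
Let $g$ be a metric on $N$ inducing $\ell^2g_{\Sp}$ on $\p N$, and let $\sigma$ be admissible on $N$. Suppose that $H_g>h(\sigma)$ on $\p N$, and put
\[
B=\ell\sqrt{H_g^2-(n-1)^2\big(1+2|m|\rho(\sigma)^{-n}\big)}-(n-1).
\]
If $|B|<1$, then $\int_{\Sp}B\le\int_{\Sp}B^2$.
\end{prop}

\subsection{The scalar curvature of the graph}
For $c\in[0,1]$ we always write $s=\sqrt{1-c^2}$. To a function $\lambda$ depending on $c$ we associate
\[
p=-s^2\lambda_c,\qquad q=c\lambda+p,\qquad Q(\lambda)=n\lambda^2+2c\lambda p-(n-2)p^2 .
\]
Let $\lambda(x,c,z)$ be smooth on $N\times[0,1]\times\R$. Given a function $f$ on $N$, we evaluate these quantities at $c=(1+|df|_g^2)^{-1/2}$ and $z=f$. We set
\[
v=c\nabla f,\qquad\gamma=g+df^2,\qquad Y=-d\log c-q\,df,
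\]
and consider the equation
\begin{equation}\label{J}
\dv_gv=(n-1)\lambda+cq .
\end{equation}
When $\lambda=\lambda(x)$, this is the Jang equation for $k=\lambda g$.

\begin{lem}\label{id}
A smooth solution of \eqref{J} satisfies
\[
\mR(\gamma,Y)\ge R_g+(n-1)\Big(Q(\lambda)-2s|d_x\lambda|_g+\frac{2s^2}c\lambda_z\Big)+|Y+(n-1)p\,df|_\gamma^2 .
\]
If $f=0$ and $\p_\nu f\ge0$ on $\p N$, then
\begin{equation}\label{bdry}
H_\gamma-Y(\nu_\gamma)=\frac{H_g-(n-1)s\lambda}c\quad\text{on }\p N.
\end{equation}
\end{lem}

\begin{proof}
The graph of $f$ in $N\times\R$ has metric $\gamma$, second fundamental form $A=c\nabla^2f$ and mean curvature $\mH=\dv_gv$. Put $\psi=-\log c$, so that $d\psi=A(v,\cdot)$. The Jacobi equation for vertical translations is
\begin{equation}\label{jacobi}
\Delta_\gamma c=-\big(|A|_\gamma^2+\Ric_g(v,v)+v(\mH)\big)c .
\end{equation}
Combined with the Gauss equation $R_\gamma=R_g-2\Ric_g(v,v)+\mH^2-|A|_\gamma^2$, it gives
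\[
R_\gamma+2\Delta_\gamma\psi=R_g+|A|_\gamma^2+\mH^2+2v(\mH)+2|d\psi|_\gamma^2 .
\]
The form $q\,df$ is $\gamma$-dual to $cq\,v$, and $d\mathrm{vol}_\gamma=c^{-1}d\mathrm{vol}_g$. Hence $\dv_\gamma(q\,df)=v(cq)+cq(\mH+v(\psi))$. Write $K=(n-1)\lambda$, so that $\mH=K+cq$. Then
\begin{equation}\label{step}
R_\gamma+2\dv_\gamma Y=R_g+|A|_\gamma^2+K^2-c^2q^2+2|d\psi|_\gamma^2+2v(K)-2cq\,v(\psi).
\end{equation}

At a given point choose a $g$-orthonormal basis with $v=se_1$. Then $ce_1,e_2,\dots,e_n$ is $\gamma$-orthonormal. Put $w=cA(e_1,e_1)$ and $y=w-q$, and let $Y^\top$ be the part of $Y$ along $e_2,\dots,e_n$. We have
\[
df(ce_1)=s,\quad d\psi(ce_1)=sw,\quad Y(ce_1)=sy,\quad c\,v(\psi)=-v(c)=s^2w,
\]
and $(d\psi)^\top=Y^\top$. Moreover,
\[
v(K)=(n-1)\Big(d_x\lambda(v)+pw+\frac{s^2}c\lambda_z\Big),\qquad
|A|_\gamma^2\ge c^2w^2+\frac{(K-cy)^2}{n-1},
\]
where the inequality uses $\sum_{i\ge2}A(e_i,e_i)=\mH-cw=K-cy$. By \eqref{step}, the quantity $\mR-R_g-2(n-1)\big(d_x\lambda(v)+s^2\lambda_z/c\big)$ is therefore at least $\frac n{n-1}|Y^\top|^2$ plus
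\begin{align*}
&c^2(w^2-q^2)+\frac{(K-cy)^2}{n-1}+K^2+2s^2wy+2(n-1)pw-\frac{n-2}{n-1}s^2y^2\\
&\qquad=\frac n{n-1}y^2+2npy+n(n-1)\lambda^2+2(n-1)pq\\
&\qquad=\frac n{n-1}\big(y+(n-1)p\big)^2+(n-1)Q(\lambda).
\end{align*}
Since $|Y+(n-1)p\,df|_\gamma^2=s^2(y+(n-1)p)^2+|Y^\top|^2$, the first claim follows.

On $\p N$ take $e_1=\nu$. There $H_\gamma=cH_g$ and $K-cy=sH_g$. Hence $H_\gamma-Y(\nu_\gamma)=cH_g-sy=(H_g-sK)/c$.
\end{proof}

\subsection{The choice of $\lambda$}
For $t>0$ and $c,b\in[0,1]$ define the positive function
\begin{equation}\label{Lambda}
\Lambda(t,c,b)=\frac{\rho'}\rho-\frac1\rho\int_0^c\frac{(b-\rho'\xi)_+}{(1-\xi^2)^{3/2}}\,d\xi
=\begin{cases}\dfrac{\rho'-bc}{s\rho},&c\rho'\le b,\\[2ex] \dfrac{\sqrt{\rho'^2-b^2}}\rho,&c\rho'\ge b.\end{cases}
\end{equation}
It is $C^1$, because $\rho'>1$. The value $b=1$ is the sharp one. The parameter $b$ serves to pass to $\Lambda(t,c,0)=\rho'/\rho$, which does not depend on the slope.

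\begin{lem}\label{HJ}
For all $\xi\ge0$,
\begin{equation}\label{HJ1}
(n-1)\big(Q(\Lambda)-n-2s|\Lambda_t|\xi\big)\ge\Gamma(t,\xi).
\end{equation}
If $H\ge h(t)$ and $c>0$, then
\begin{equation}\label{HJ2}
\frac{H-(n-1)s\Lambda(t,c,1)}c\ge\sqrt{H^2-(n-1)^2(1+2|m|\rho^{-n})}.
\end{equation}
\end{lem}

\begin{proof}
Put $\chi=(b-c\rho')_+$. For $c\rho'\le b$ one computes
\[
p=\frac\chi{s\rho},\qquad\Lambda^2-p^2=\frac{\rho'^2-b^2}{\rho^2},\qquad p+c\Lambda=\frac{bs}\rho,
\]
and $-s\Lambda_t=\rho^{-2}(1+n|m|\rho^{2-n}-bc\rho')>0$. For larger $c$ we have $p=0$, the functions $\Lambda$ and $\Lambda_t$ keep their values at $c=b/\rho'$, and $s$ is smaller. Since $Q=n(\Lambda^2-p^2)+2p(p+c\Lambda)$, in both cases
\begin{align*}
Q(\Lambda)-n&=\rho^{-2}\big(n(1-b^2)+2n|m|\rho^{2-n}+2b\chi\big),\\
2s|\Lambda_t|&\le\rho^{-2}\big(2(1-b^2)+2n|m|\rho^{2-n}+2b\chi\big).
\end{align*}
Thus $Q-n\ge2s|\Lambda_t|$ and $Q-n\ge2n|m|\rho^{-n}$. Also $(n-1)s|\Lambda_t|\le|h'|$, because $\chi\le b$. These three bounds give \eqref{HJ1}.

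For $c\ge1/\rho'$ we have $\Lambda(t,c,1)^2=1+2|m|\rho^{-n}$, and \eqref{HJ2} is the Cauchy--Schwarz inequality. For $c\le1/\rho'$ the left side of \eqref{HJ2} equals $(H-h)/c+(n-1)/\rho$, which is at least its value at $c=1/\rho'$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
The function $\Gamma$ is continuous and decreasing in $\xi$, so fine mollifications of $\sigma$ are admissible. We may therefore assume that $\sigma$ is smooth.

\emph{Step 1: the equation.} In the integral in \eqref{Lambda}, replace $(\cdot)_+$ by a smooth function that vanishes on $(-\infty,0]$, has slope in $[0,1]$, and has slope $1$ on $[\eps,\infty)$. For $t$ in the range of $\sigma$, the resulting smooth functions $\Lambda^\eps$ have these properties:
\begin{itemize}
\item $\Lambda^\eps$, $\Lambda^\eps_t$ and $\Lambda^\eps_c$ converge uniformly to $\Lambda$, $\Lambda_t$ and $\Lambda_c$;
\item $0\le\Lambda^\eps-\Lambda\le C\eps c$ and $|\Lambda^\eps_b|\le Cc$;
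\item $\Lambda^\eps=\rho'/\rho$ if $c=0$ or $b=0$.
\end{itemize}
Fix a small $\eps$. By \eqref{HJ1} and admissibility there is $\eps_0>0$ such that, with $t=\sigma(x)$,
\[
R_g+(n-1)\big(Q(\Lambda^\eps)-2s|\Lambda^\eps_t||d\sigma|\big)\ge4\eps_0\quad\text{for all }x,c,b .
\]
We make three further choices, in this order.
\begin{itemize}
\item A number $z_1>0$ and a smooth $b:\R\to[0,1]$, equal to $1$ on $[0,\infty)$ and to $0$ on $(-\infty,-z_1]$, with $2(n-1)|\Lambda^\eps_b\,b'|\le\eps_0c$.
\item A number $z_2>z_1$ and a smooth $\eta_0\ge0$ on $(-z_2,\infty)$, which vanishes on $[-z_1,\infty)$, tends to $\infty$ at $-z_2$, and satisfies $2|\eta_0'|\le\eps_0+\frac14\eta_0^2$.
\item A number $\tau>0$ so small that adding $\tau z$ to $\Lambda^\eps$ changes $(n-1)Q$ by at most $\eps_0$ when $|z|\le z_2$.
\end{itemize}
Set
\[
\lambda(x,c,z)=\Lambda^\eps(\sigma(x),c,b(z))+\tau z .
\]

\emph{Step 2: existence.} Equation \eqref{J} is the case $\vartheta=1$ of
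\[
\dv_gv=\vartheta F(x,c,f)+(n-1+c^2)\tau f,\qquad\vartheta\in[0,1],
\]
where $F=(n-1+c^2)\Lambda^\eps-cs^2\Lambda^\eps_c$. The function $F$ and its derivatives are bounded. Also $F(x,1,z)>0$ and $F(x,0,z)=h(\sigma(x))$, so $|F_z|\le Cc$. We impose $f=0$ on $\p N$ and estimate solutions uniformly in $\vartheta$.

At interior extrema of $f$ we have $c=1$, and the equation gives $-C/\tau\le f\le0$.

In a thin collar of $\p N$, the level sets of $\dist(\cdot,\p N)$ have mean curvature greater than $h(\sigma)$ by a fixed amount. So for large $T$ the graph of $\underline f=-T\dist(\cdot,\p N)$ has mean curvature greater than $\vartheta F(x,(1+T^2)^{-1/2},z)$ for all $z$, and $\underline f\le f$ on the boundary of the collar. Since $f\le0$, the function $f-\underline f$ cannot have an interior minimum in the collar. Hence $\underline f\le f\le0$ there, and $|df|\le T$ on $\p N$.

At an interior minimum of $c$, \eqref{jacobi} gives $v(\mH)\le|\Ric_g|$. The equation, with $dc=0$ and $|F_z|\le Cc$, gives $v(\mH)\ge(n-1)\tau s^2/c-C$. So $c$ is bounded below, and $f$ is bounded in $C^1$.

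The gradient H\"older estimate, Schauder theory and the Leray--Schauder theorem \cite[Theorems 13.7 and 11.6]{GT} now give a smooth solution of \eqref{J} with $f\le0$ in $N$ and $f=0$ on $\p N$.

\emph{Step 3: shielding in the graph.} By Lemma \ref{id} and the choices in Step 1,
\[
\mR(\gamma,Y)\ge2\eps_0+|Y+(n-1)p\,df|_\gamma^2\quad\text{on }\{f>-z_2\}.
\]
Where $f\le-z_1$ we have $b=0$, hence $p=0$. Also $|df|_\gamma\le1$ and $|Y|^2-\eta|Y|\ge-\frac14\eta^2$ for any $\eta$. It follows that $\eta=\eta_0(f)$ satisfies \eqref{spec} on $\{f>-z_2\}$.

Now compose $\eta_0(f)$ with a smooth function of slope in $[0,1]$ that is the identity below $T'$ and is constant above $T'+1$. Extend the result to $N$ by this constant, and call it $\eta$. Where $\eta\ge T'$, the left side of \eqref{spec} is at least $\frac12T'^2-\frac14(T'+1)^2-C(T'+1)$, with $C$ independent of $T'$. So \eqref{spec} holds on all of $N$ for large $T'$.

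On $\p N$ the metrics $\gamma$ and $g$ induce the same metric. By \eqref{bdry} and \eqref{HJ2},
\[
\ell\,(H_\gamma-Y(\nu_\gamma))\ge n-1+B-C\eps,
\]
with $C$ independent of $\eps$. Apply Proposition \ref{ql} with $\beta=B-C\eps$, and let $\eps\to0$.
\end{proof}

\section{Depth and shielding}\label{depth}

Theorems \ref{main} and \ref{shield} both follow from the next statement.

\begin{prop}\label{gen}
Let $m<0$, and let $\sigma:M\to[0,\infty)$ be locally Lipschitz. Suppose that
\begin{enumerate}
\item $\{\sigma>0\}\setminus\mE$ has compact closure in $M$;
\item $\sigma$ is admissible on $\{\sigma>0\}$;
\item for some $\eps>0$, near infinity in $\mE$,
\[
R_g\ge-n(n-1),\qquad|d\sigma|\le1-\eps e^{-r},\qquad\sigma-r\ge\mL(m)+\eps .
\]
\end{enumerate}
Then
\[
E\ge m\,\limsup_{r\to\infty}\fint_{\Sp}e^{-n(\sigma(r,\theta)-r-\mL(m))}\,d\theta .
\]
\end{prop}

\begin{proof}
Take $g_j$ from Theorem \ref{density}, with $r_1$ so large that (3) holds and $\sigma>0$ for $r\ge r_1$. Since $\delta'>1$, for large $j$ we have $|d\sigma|_{g_j}\le1-\frac\eps2e^{-r}$ on $\{r\ge r_1\}$. Thus $\sigma$ is admissible for $g_j$ on $\{r\ge r_1+1\}$. By continuity the same holds on $\{r_1\le r\le r_1+1\}$. We may therefore assume that $g=(1+w)^{4/(n-2)}\gH$ near infinity, with $|w|+|dw|=O(e^{-nr})$.

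Next we close up the interior. By (1) there is a compact connected domain $N_0\subset M\setminus\{r>r_1\}$ with smooth boundary $S_{r_1}\sqcup\Sigma$, such that $\sigma=0$ near $\Sigma$. If $\Sigma\ne\varnothing$, attach to $N_0$ along $\Sigma$ a second copy of $N_0$ in which $S_{r_1}$ has been filled by a ball. Extend $g$ smoothly and extend $\sigma$ by zero. Together with $\{r\ge r_1\}$ this gives a manifold $M'$ that is compact apart from the end.

Since $\Gamma(t,0)\to\infty$ as $t\to0$, there is a small $t_0>0$ with $R_g+n(n-1)+\Gamma(t_0,0)>0$ on $M'\setminus\{r>r_1\}$. Replace $\sigma$ by $\max(\sigma,t_0)$. As $d\sigma=0$ almost everywhere on $\{\sigma=t_0\}$, the new function is admissible on all of $M'$.

We apply Proposition \ref{key} to the compact part $N$ of $M'$ bounded by a large sphere $S_r$. Put $\varsigma=\sinh r$ and $\mu_r=\frac2{n-2}\varsigma^n(w-\p_rw)$. The functions $\mu_r$ are uniformly bounded, and $\fint\mu_r\to E$ by \eqref{confmass}. On $S_r$,
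\[
\ell=\varsigma\,(1+O(\varsigma^{-n})),\qquad\frac{H_g^2}{(n-1)^2}=1+\varsigma^{-2}-2\mu_r\varsigma^{-n}+o(\varsigma^{-n}).
\]
Let $Z=\varsigma/\rho(\sigma)$. Then $Z=e^{-(\sigma-r-\mL(m))}(1+o(1))\le e^{-\eps/2}$, and by \eqref{model}
\[
\frac{h(\sigma)^2}{(n-1)^2}=1+Z^2\varsigma^{-2}+O(\varsigma^{-n}).
\]
As $n\ge3$, we get $H_g>h(\sigma)$ for large $r$. Moreover,
\[
B=-(n-1)\varsigma^{2-n}\big(\mu_r+|m|Z^n+o(1)\big).
\]
Proposition \ref{key} gives $\int B\le O(\varsigma^{4-2n})$. Hence $\fint(\mu_r+|m|Z^n)\ge-o(1)$, which implies the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since $L>-\infty$, by \eqref{unif} we may shrink $\mE$ so that $d>0$ on $\mE$. Let $D$ be large, and define
\[
\sigma_0(x)=\begin{cases}\min\{d(x),\,D+\dist(x,\p\mE)\},&x\in\mE,\\[1ex]
\displaystyle\max_{y\in\p\mE}\big(\min\{d(y),D\}-\dist(x,y)\big)_+,&x\in\overline{M\setminus\mE}.\end{cases}
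\]
Both formulas give $\min\{d,D\}$ on $\p\mE$. So $\sigma_0$ is locally $1$-Lipschitz, and $\sigma_0\le d$.

Let $\eps\in(0,1)$, and let $\{y_i\}$ be a finite $\eps/3$-net in $\p\mE$. The set $\{\sigma_0\ge\eps\}\setminus\mE$ is covered by the closed balls of radii $\min\{d(y_i),D\}-\eps/3$ about the $y_i$. These balls are compact by the definition of $d$. Hence
\begin{equation}\label{sigma}
\sigma=(\sigma_0-2\eps+\eps e^{-\sigma_0})_+
\end{equation}
satisfies condition (1) of Proposition \ref{gen}. On $\{\sigma>0\}$ we have $R_g\ge-n(n-1)$ and $|d\sigma|\le1-\eps e^{-\sigma_0}$. This gives condition (2) for every $m<0$. In the end, $\sigma_0-r$ is bounded above, and by \eqref{unif}
\[
\sigma-r\ge\min\{\phi,D-C\}-2\eps-o(1)
\]
uniformly in $\theta$, with $C$ independent of $D$. So condition (3) holds whenever $\mL(m)<L$, $D$ is large and $\eps$ is small.

Applying Proposition \ref{gen} and letting $D\to\infty$ and $\eps\to0$, we obtain
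\[
E\ge m\fint_{\Sp}e^{-n(\phi-\mL(m))}\qquad\text{for all }m<0\text{ with }\mL(m)<L .
\]
Let $m\nearrow0$ if $L\ge0$, and $m\nearrow\mM(L)$ if $L<0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cov}]
By Theorem \ref{main} and \eqref{limit}, $E\ge-2^{1-n}\fint e^{-n\phi}$. Letting $m\to-\infty$ in $g_m$ shows that this constant is optimal.

Let $r'$ be the hyperbolic distance from another point of $\HH^n$. Then
\[
V=\cosh r'=\cosh\beta\cosh r+\sinh\beta\sinh r\,\langle\theta,\theta_0\rangle
\]
for some $\beta\ge0$ and $\theta_0\in\Sp$, and all such pairs occur. Put $V_\infty(\theta)=\cosh\beta+\sinh\beta\,\langle\theta,\theta_0\rangle$. In the chart centred at the new point the energy is $\m_g(V)$ \cite{CH}, and the round measure is $V_\infty^{1-n}d\theta$. We have $r'-r\to\log V_\infty$, and rays with the same endpoint approach each other. So the new depth function is $\phi-\log V_\infty$. Hence
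\[
\m_g(V)+2^{1-n}\fint_{\Sp}V_\infty e^{-n\phi}\ge0
\]
for all $\beta$ and $\theta_0$, which is the first claim. If $\beta\le L$, the new depth is non-negative, and so $E\cosh\beta+\langle P,\theta_0\rangle\sinh\beta\ge0$. This gives the second claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{shield}]
Choose a constant $\kappa$ that is larger than the right side of hypothesis (2) and smaller than the minimum of $R_g+n(n-1)$ on $\overline{U_1}\setminus U_2$. Then $\kappa D_1>2(n-1)(\coth\frac{nD_0}2-1)$. By \eqref{limit} there are $t_1\in(0,D_0)$ and $m<0$ with $\kappa D_1>2(h(t_1)-(n-1))$. Recall that $h$ decreases from $\infty$ to $n-1$. For $T>t_1$, with $d_2=\dist(\cdot,\p U_2)$, define $\sigma$ by
\begin{align*}
\sigma&=t_1\big(1-\dist(\cdot,U_1)/D_0\big)_+&&\text{on }M\setminus U_1,\\
h(\sigma)&=\max\{h(T),\,h(t_1)-\tfrac\kappa2\dist(\cdot,\p U_1)\}&&\text{on }\overline{U_1}\setminus U_2,\\
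\sigma&=T+d_2-\tfrac12(1-e^{-d_2})&&\text{on }U_2 .
\end{align*}
The formulas match on $\p U_1$ and $\p U_2$, and $\{\sigma>0\}\subset U_0$. In the first region $|d\sigma|\le t_1/D_0<1$. In the second, $2|h'(\sigma)||d\sigma|\le\kappa$, so $\Gamma(\sigma,|d\sigma|)\ge-\kappa$. In the third, $|d\sigma|\le1-\frac12e^{-d_2}$. Hence $\sigma$ is admissible on $\{\sigma>0\}$.

In the end $d_2=r+O(1)$. So Proposition \ref{gen} applies for large $T$, and it gives $E\ge-Ce^{-nT}$ with $C$ independent of $T$. Thus $E\ge0$. The hypotheses do not involve the chart, so the energy is non-negative in every chart, and $E\ge|P|$.
\end{proof}

\section{Completeness, rigidity and inextendibility}\label{complete}

Call $\Omega\subset M$ a \emph{truncation} if it is a connected open neighbourhood of $\mE$ with smooth, possibly empty, boundary, and $\overline{\Omega\setminus\mE}$ is compact. Positive constants are strict supersolutions of $\Delta-n$. Near infinity, so are $e^{-\delta r}$ and $e^{(1-\delta)r}$. Hence the linear problems below can be solved by exhaustion and Schauder estimates. In particular, for $V>0$ in the span of $\cosh r$ and the $\theta_i\sinh r$, there is $V_\Omega>0$ with
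\[
\Delta V_\Omega=nV_\Omega\ \text{ in }\Omega,\qquad V_\Omega=0\ \text{ on }\p\Omega,\qquad V_\Omega-V\in C^{2,\alpha}_{\delta-1}(\mE).
\]
Since $2\delta>n$, we may replace $V$ by $V_\Omega$ and $\gH$ by $g$ on the right side of \eqref{confmass}.

The next proof follows the strategy of Huang, Jang and Martin \cite{HJM}. The other ends are handled by Corollary \ref{cov} and a gradient estimate.

\begin{proof}[Proof of Theorem \ref{rigid}]
By Corollary \ref{cov}, $E\ge|P|$. If equality holds, then $\m_g(V)=0$ for some $V=\cosh r+\sinh r\,\langle\theta,\theta_0\rangle$ with $\theta_0\in\Sp$.

Exhaust $M$ by truncations $\Omega_i$, and put $V_i=V_{\Omega_i}$. By the maximum principle the $V_i$ increase to a positive solution $\hat V$ of $\Delta\hat V=n\hat V$. This function is bounded on $M\setminus\mE$, and $\hat V-V\in C^{2,\alpha}_{\delta-1}(\mE)$. Since $\p_\nu V_i\le0$ on $\p\Omega_i$, we have $n\int_{\Omega_i\setminus\mE}V_i\le\int_{\p\mE}|dV_i|\le C$. Thus
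\begin{equation}\label{L1}
\int_{M\setminus\mE}\hat V<\infty .
\end{equation}

\emph{Step 1: $\hat V$ is static.} Let $k$ be a compactly supported symmetric tensor. For small $|t|$ put $g_t=g+tk$ and $F=R_{g_t}-R_g$. For large $i$, solve $a_n(\Delta_{g_t}-n)w=F(1+w)$ on $\Omega_i$, with $w=0$ on $\p\Omega_i$ and $w\in C^{2,\alpha}_\delta(\mE)$. Uniformly in $i$, the function $w$ is $O(t)$ in $C^0(\Omega_i)$, in $C^{2,\alpha}_\delta(\mE)$, and in $C^2$ on the support of $k$.

By \eqref{confR}, the metric $\tilde g_i=(1+w)^{4/(n-2)}g_t$ is asymptotically hyperbolic and has scalar curvature at least $-n(n-1)$ on $\Omega_i$. By \eqref{confmass} and Green's formula,
\[
2(n-1)\omega_{n-1}\m_{\tilde g_i}(V)=-a_n\int_{\Omega_i}V_i(\Delta_g-n)w=-t\int_{\Omega_i}V_i\,DR_g(k)+O(t^2),
\]
uniformly in $i$. As $M$ is complete, the depth of $(\Omega_i,\tilde g_i)$ tends to $\infty$. Corollary \ref{cov} therefore gives $\liminf_i\m_{\tilde g_i}(V)\ge0$. Letting $i\to\infty$, and then $t\to0$ from both sides, we find $\int\hat V\,DR_g(k)=0$ for all $k$. Together with $\Delta\hat V=n\hat V$, this says that
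\[
\nabla^2\hat V=\hat V(T+g),\qquad\text{where }T=\Ric_g+(n-1)g .
\]
In particular $R_g=-n(n-1)$, so $T$ is trace free and divergence free.

\emph{Step 2: $T=0$.} The metric $\hat g=g+\hat V^2dy^2$ on $M\times\mathbb S^1$ is complete and has $\Ric_{\hat g}=-n\hat g$. The function $\psi=\log\hat V$ satisfies $\Delta_{\hat g}\psi=n$, and its Hessian in the circle direction is $|d\psi|^2$. By Bochner's formula,
\[
\tfrac12\Delta_{\hat g}|d\psi|^2\ge|d\psi|^4-n|d\psi|^2 .
\]
The maximum principle of Cheng and Yau \cite{CY} then gives $|d\psi|^2\le n$ (cf. \cite{Ca}).

We have $\dv(T(\nabla\hat V))=\hat V|T|^2$, an identity used in \cite{XW2,HJM}. By \cite[Theorem 3.3]{He}, the flux of $T(\nabla\hat V)$ through $S_r$ converges to a multiple of $\m_g(V)=0$. Let $\chi_j$ be a $1$-Lipschitz cut-off, equal to $1$ within distance $j$ of $\mE$ and to $0$ beyond distance $j+1$. Integration by parts and the Cauchy--Schwarz inequality give
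\[
\int\chi_j^2\hat V|T|^2\le4\int\hat V|d\psi|^2|d\chi_j|^2\le4n\int\hat V|d\chi_j|^2 .
\]
The right side tends to $0$ by \eqref{L1}. So $T=0$ and $\nabla^2\hat V=\hat Vg$.

\emph{Step 3: conclusion.} If $n=3$, then $g$ has constant curvature $-1$. Let $n\ge4$, so that $\delta>2$. The function $|d\hat V|^2-\hat V^2$ is constant. It is also $O(e^{(2-\delta)r})$, so it vanishes. Then $|d\psi|=1$ and $\nabla^2\psi=g-d\psi^2$, whence $g=d\psi^2+e^{2\psi}g_0$ on $\R\times\{\psi=0\}$. The curvature tensor of $g$ differs from the hyperbolic one by a tensor of norm $e^{-2\psi}|\mathrm{Rm}_{g_0}|$. As $\psi\to\infty$, each $\psi$-line enters $\mE$ and has $r\ge\psi-C$, so this norm is $O(e^{-\delta\psi})$. Hence $g_0$ is flat, and again $g$ has constant curvature $-1$.

Thus $M$ is covered by $\HH^n$. The end $\mE$ is simply connected, so its preimage consists of disjoint copies of $\mE$. Since $\HH^n$ has one end, there is only one copy, and $M=\HH^n$.
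\end{proof}

\begin{proof}[Proof of Corollary \ref{inext}]
The first statement restates Theorem \ref{main}. For the second, suppose that $E=0$ and $L>0$. If $L=\infty$, apply Theorem \ref{rigid}.

Otherwise, take $\sigma$ as in \eqref{sigma}, with $\sigma-r\ge L/2$ near infinity. Choose a truncation $\Omega$ with $\overline\Omega\subset\{d>0\}$ and $\sigma=0$ near $\p\Omega$. Since $L<\infty$, the boundary $\p\Omega$ is not empty. Solve $\Delta w=nw$ on $\Omega$ with $w=-t$ on $\p\Omega$ and $w\in C^{2,\alpha}_\delta(\mE)$, and put $\tilde g=(1+w)^{4/(n-2)}g$.

For small $t>0$, \eqref{confR} and the bound $|w|\le Cte^{-\delta r}$ show that $(\Omega,\tilde g)$ and $\sigma$ satisfy the hypotheses of Proposition \ref{gen} for every $m<0$. Letting $m\to0$ gives $E(\tilde g)\ge0$. On the other hand, \eqref{confmass} with $V=\cosh r$, Green's formula and the Hopf lemma give
\[
E(\tilde g)=\frac{2t}{(n-2)\omega_{n-1}}\int_{\p\Omega}\p_\nu V_\Omega<0 .
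\]
This is a contradiction.
\end{proof}

\appendix
\section{Proof of Theorem \ref{density}}\label{app}

Let $\chi_j=\chi(r-j)$, where $\chi$ is a smooth cut-off equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. Put
\[
g_j'=\gH+\chi_j\mathsf e,\qquad F_j=R_{g_j'}+n(n-1)-\chi_j\big(R_g+n(n-1)\big).
\]
The function $F_j$ is supported in $\{j\le r\le j+1\}$ and is bounded in $C^{0,\alpha}_\delta$ uniformly in $j$. So $F_j\to0$ in $C^{0,\alpha}_{\delta'}$, and likewise $g_j'-g\to0$ in $C^{2,\alpha}_{\delta'}$.

We have $\delta'^2-(n-1)\delta'<n$. Hence, for large $r_1$ and $j$, the operator $a_n(\Delta_{g_j'}-n)-F_j$ has negative zeroth order coefficient on $\{r\ge r_1\}$, and it maps $e^{-\delta'r}$ to a function at most $-\eps e^{-\delta'r}$, with $\eps>0$ independent of $j$. Exhaustion, the maximum principle and Schauder estimates give solutions of
\[
a_n(\Delta_{g_j'}-n)w_j=F_j(1+w_j)\ \text{ on }\{r\ge r_1\},\qquad w_j=0\ \text{ on }S_{r_1},
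\]
with $w_j\to0$ in $C^{2,\alpha}_{\delta'}$. For $r\ge j+1$ the equation is $\Delta_{\gH}w_j=nw_j$, and $(\cosh r)^{-n}$ is a supersolution. Comparison and interior estimates give $|w_j|+|dw_j|\le C_je^{-nr}$.

Define $g_j=(1+(1-\chi_{r_1})w_j)^{4/(n-2)}g_j'$ on $\{r\ge r_1\}$, and $g_j=g$ elsewhere. Then (3) and the first part of (1) hold. By \eqref{confR}, on $\{r\ge r_1+1\}$,
\[
0\le R_{g_j}+n(n-1)\le C\big(R_g+n(n-1)\big)+Ce^{-2\delta'r},
\]
with $C$ independent of $j$. This gives (2). The right side is integrable against $e^r$, because $2\delta'>n$. By the divergence formula recalled in Section \ref{prelim}, the integrals over $S_r$ that define $E(g_j)$ therefore converge uniformly in $j$ as $r\to\infty$. On each fixed sphere they converge to the corresponding integral for $g$. Hence $E(g_j)\to E(g)$. \qed

\end{document}
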